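\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\HS}{HS}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{mainresult}{Main result}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Non-Koszul Fr\"oberg rings]{Non-Koszul Fr\"oberg rings via perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

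\begin{abstract}
A Noetherian local ring is called Fr\"oberg if its Poincar\'e series and its Hilbert series satisfy $P(t)\HS(-t)=1$. Koszul rings are Fr\"oberg, and Conca, De Negri and Rossi asked whether the converse holds, as it does for standard graded algebras. We show that it fails over every field. There are counterexamples with $\m^4=0$, which is the least possible exponent, and counterexamples which are Gorenstein domains of any positive dimension. The converse still fails if one also assumes that the Yoneda algebra is the quadratic dual of the tangent cone. The examples come from $\m$-adic perturbations of linear complexes.
\end{abstract}

\maketitle

\section{Introduction}

This article shows that the Koszul property of a Noetherian local ring $(R,\m,k)$ cannot be read off from its Hilbert series and its Poincar\'e series,
$$\HS_R(t)=\sum_{n\ge0}\dim_k(\m^n/\m^{n+1})\,t^n,\qquad P^R_k(t)=\sum_{i\ge0}\dim_k\Tor_i^R(k,k)\,t^i.$$
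The ring $R$ is \emph{Koszul} if $k$ has a linear resolution over the tangent cone $\gr(R)=\bigoplus_n\m^n/\m^{n+1}$, and it is \emph{Fr\"oberg} if
$$P^R_k(t)\,\HS_R(-t)=1.$$

In \cite{Froberg} Fr\"oberg proved that Koszul local rings satisfy this identity. For standard graded algebras the identity is equivalent to the Koszul property, and Artinian local rings satisfying it were studied by Fitzgerald \cite{Fitzgerald}. Conca, De Negri and Rossi asked in \cite[6.5]{CDR} whether every Fr\"oberg local ring is Koszul. The answer is positive for complete intersections, and Myers \cite[Theorem 3]{Myers}, who records the general question as open, proved that it is also positive for Cohen-Macaulay Golod rings. We know of no earlier solution of the general problem.

We answer the question in the negative, and we show that several natural additional hypotheses do not change the answer.

\begin{mainresult}
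Let $k$ be a field and let $p\ge3$. There exists a complete Noetherian local $k$-algebra $(R,\m,k)$ which is Fr\"oberg and not Koszul, and such that the resolution of $k$ over $\gr(R)$ is linear for exactly $p$ steps. Moreover, $R$ can be chosen to satisfy any one of the following conditions:
\begin{enumerate}[(i)]
\item $\m^4=0$;
\item $R$ is Artinian and $\Ext_R(k,k)$ is isomorphic to the quadratic dual of $\gr(R)$; in particular, it is generated in degree one;
\item $R$ is Gorenstein of any given dimension $d\ge0$, and is a domain if $d>0$.
\end{enumerate}
\end{mainresult}

The three parts are Corollary \ref{C-main}, Theorem \ref{T-Yoneda} and Theorem \ref{T-Gorenstein}. The exponent in (i) is optimal (see Proposition \ref{P-cube}). We also give a counterexample of length $21$ which can be checked by hand, and which has the same Hilbert series and Poincar\'e series as a Koszul algebra (see Example \ref{E-small}), as well as a Golod counterexample (see Example \ref{E-Golod}).

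Our method is related to Duarte's work \cite{Duarte} on Betti numbers under small perturbations, which builds on Eisenbud's approximations of complexes \cite{Eisenbud}. Duarte compares a complex with a perturbation of it through the initial modules of their images and kernels, and this links Hilbert functions with Betti numbers. He starts from a resolution. We start instead from a linear complex with two one-dimensional homology modules, and perturb it so that they cancel each other. The comparison of initial modules shows that the Hilbert function of the cokernel does not change, so the error in Fr\"oberg's identity is the Euler characteristic of the cancelled homology. We produce two modules with opposite errors, and pass from their direct sum to a ring by a trivial extension. Further perturbations, this time of principal ideals and in the spirit of \cite{Duarte}, turn the ring into a domain.

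A related result is due to Positselski \cite{Positselski} and Roos \cite{Roos}. They found non-Koszul quadratic algebras $G$ with $\HS_{G^!}(t)\HS_G(-t)=1$, where $G^!$ is the quadratic dual; there too the identity holds because of a cancellation in an Euler characteristic. Those algebras are not Fr\"oberg, since $G^!$ accounts only for the diagonal part of $\Ext_G(k,k)$, while the Poincar\'e series counts all of it. In part (ii) above, $G=\gr(R)$ is an algebra of their kind, and the whole off-diagonal part disappears on passing from $G$ to $R$.

Section \ref{S-prelim} fixes notation and recalls two change of rings formulas. Section \ref{S-main} contains the perturbation of linear complexes and the proofs of (i) and (ii). Section \ref{S-appl} gives the explicit examples and the proof of (iii).

\section{Preliminaries}\label{S-prelim}

All rings called local are commutative and Noetherian, and all modules over them are finitely generated. Let $(R,\m,k)$ be local and let $M$ be an $R$-module. We write $\gr(M)=\bigoplus_n\m^nM/\m^{n+1}M$, we denote its Hilbert series by $\HS_M(t)$, and we set $P^R_M(t)=\sum_i\dim_k\Tor^R_i(M,k)t^i$. The \emph{order} $v(x)$ of $0\ne x\in M$ is the largest $n$ with $x\in\m^nM$, and the \emph{initial form} $x^*$ is the class of $x$ in $\gr(M)_{v(x)}$. If $N\subseteq M$, then $N^*\subseteq\gr(M)$ is the submodule spanned by the initial forms in $M$ of the elements of $N$, so that $\gr(M/N)=\gr(M)/N^*$.

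\begin{definition}
The Fr\"oberg defect of $M$ is the power series
$$\delta_R(M)=\HS_R(t)\,P^R_M(-t)-\HS_M(t).$$
We say that $M$ is $p$-linear if $\Tor_i^{\gr(R)}(\gr(M),k)_j=0$ for all $i\le p$ and $j\neq i$, and that $M$ is Koszul if it is $p$-linear for all $p$.
\end{definition}

The defect is additive on direct sums, and $R$ is Fr\"oberg if and only if $\delta_R(k)=0$. Koszul modules have defect zero (see \cite{HI} or \cite[1.1]{Sega}). We say that $R$ \emph{satisfies} $(F_p)$ if it is Fr\"oberg and $k$ is $p$-linear but not $(p+1)$-linear. This condition depends only on $\gr(R)$ and $P^R_k(t)$.

For a graded module $N$ over a standard graded algebra $G$ we also use the series $P^G_N(t,w)=\sum_{i,j}\dim_k\Tor^G_i(N,k)_j\,t^iw^j$.

\begin{proposition}\label{P-regular}
Let $z\in\m\smallsetminus\m^2$ be a nonzerodivisor and let $M$ be an $R/(z)$-module. Then $P^R_M(t)=(1+t)P^{R/(z)}_M(t)$. If moreover $z^*$ is a nonzerodivisor of $\gr(R)$, then $\delta_R(M)=\delta_{R/(z)}(M)$, and $M$ is $p$-linear over $R$ if and only if it is $p$-linear over $R/(z)$.
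\end{proposition}
\begin{proof}
The first formula is Nagata's (see \cite[Proposition 3.3.5]{Avramov}). Under the second hypothesis $\gr(R/(z))=\gr(R)/(z^*)$. The remaining claims follow from $\HS_{R/(z)}=(1-t)\HS_R$ and from the graded form of Nagata's formula, in which $1+t$ is replaced by $1+tw$.
\end{proof}

Given a local ring $(A,\m,k)$ and an $A$-module $L$, the \emph{trivial extension} $R=A\ltimes L$ is $A\oplus L$ with $L^2=0$. The $n$-th power of its maximal ideal is $\m^n\oplus\m^{n-1}L$, hence
$$\gr(R)=\gr(A)\ltimes\gr(L)(-1)\quad\text{and}\quad \HS_R=\HS_A+t\HS_L.$$
We regard $A$-modules as $R$-modules through the projection $R\to A$. The next formula goes back to Gulliksen \cite{Gulliksen}. We recall a proof because we will need the resolution.

\begin{proposition}\label{P-trivial}
For $R=A\ltimes L$ and every $A$-module $M$,
$$P^R_M(t)=\frac{P^A_M(t)}{1-tP^A_L(t)},\qquad
P^{\gr(R)}_{\gr(M)}(t,w)=\frac{P^{\gr(A)}_{\gr(M)}(t,w)}{1-tw\,P^{\gr(A)}_{\gr(L)}(t,w)}.$$
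\end{proposition}
\begin{proof}
Let $F\to M$ and $\pi:E\to L$ be minimal free resolutions over $A$, let $\Sigma$ denote the shift of a complex, and set
\begin{equation}\label{eq-X}
X=\bigoplus_{n\ge0}(\Sigma E)^{\otimes n}\otimes_AF=F\oplus(\Sigma E\otimes_AX).
\end{equation}
Define $\tau:X\to L\otimes_AX$ by $\tau(F)=0$ and $\tau(\Sigma e\otimes x)=\pi(e)\otimes x$. The $R$-linear extension of $\partial_X+\tau$ makes $R\otimes_AX$ a minimal complex of free $R$-modules. As a complex of $A$-modules it is the direct sum of $F$ and the cone of the quasi-isomorphism $\pi\otimes X$. So it is the minimal resolution of $M$ over $R$, which gives the first formula. The same construction over $\gr(A)$ gives the second.
\end{proof}

\begin{corollary}\label{C-trivial}
Let $A$ be a Koszul local ring and $R=A\ltimes L$.
\begin{enumerate}[(i)]
\item $R$ is Fr\"oberg if and only if $\delta_A(L)=0$. The $R$-module $k$ is $(p+1)$-linear if and only if the $A$-module $L$ is $p$-linear.
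\item If $L$ is Koszul, then so is $R$. In this case, for every $A$-module $M$ we have $\delta_R(M)=\delta_A(M)$, and $M$ is $p$-linear over $R$ if and only if it is $p$-linear over $A$.
\end{enumerate}
\end{corollary}
\begin{proof}
Since $1/P^A_k(-t)=\HS_A(t)$, we have
$$\frac1{P^R_k(-t)}=\HS_A(t)\big(1+tP^A_L(-t)\big)=\HS_R(t)+t\,\delta_A(L).$$
This proves the first claim. If $\delta_A(L)=0$, the second equality and Proposition \ref{P-trivial} give $\HS_R(t)P^R_M(-t)=\HS_A(t)P^A_M(-t)$. The claims on linearity follow from the second formula of Proposition \ref{P-trivial}, because Poincar\'e series have nonnegative coefficients.
\end{proof}

We set $\Lambda_n=k[y_1,\ldots,y_n]/(y_1^2,\ldots,y_n^2)$. This is a self-injective Koszul algebra with socle in degree $n$, and $\Lambda_{n+1}=\Lambda_n\ltimes\Lambda_n$. By Corollary \ref{C-trivial} (ii), the defect and the linearity of a $\Lambda_n$-module do not change when it is viewed over $\Lambda_{n+1}$.

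\subsection{Linear parts of complexes:}
Let $(F,d)$ be a minimal complex of free $R$-modules, that is, $d(F)\subseteq\m F$. Its \emph{linear part} $\lin(F)$, as in \cite{HI}, is the complex of graded $\gr(R)$-modules with terms $\gr(F_i)(-i)$ and with differentials $\ell_i$ given by the maps
$$\m^nF_i/\m^{n+1}F_i\longrightarrow\m^{n+1}F_{i-1}/\m^{n+2}F_{i-1}$$
induced by $d_i$. If $\ell_i(x^*)\ne0$, then $\ell_i(x^*)=(d_ix)^*$. When $R=\Lambda_n$, the matrices of $\lin(F)$ are obtained from those of $F$ by erasing all terms of degree at least two. Thus $F$ is an $\m$-adic approximation of $\lin(F)$ of order two, in the sense of \cite{Eisenbud,Duarte}. In a complex with linear differentials we always place the generators of the $i$-th term in internal degree $i$.

\section{Non-Koszul Fr\"oberg rings via perturbations}\label{S-main}

We first compare a resolution with its linear part. The argument resembles the comparison of initial modules in the proof of \cite[Theorem 3.6]{Duarte}. What matters for us is that it needs exactness of the unperturbed complex at only one place.

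\begin{proposition}\label{P-initial}
Let $F$ be the minimal free resolution of an $R$-module $M$, let $T=\lin(F)$, and assume that $H_1(T)=0$. Then $\gr(M)=H_0(T)$ and
\begin{equation}\label{eq-defect}
\delta_R(M)=\sum_{i\ge2}\sum_{j}(-1)^i\dim_kH_i(T)_j\,t^j.
\end{equation}
If $H_i(T)=0$ for $0<i<c$, then $M$ is $c$-linear. If in addition $H_c(T)$ is nonzero and lies in degrees at least $c+2$, then $M$ is not $(c+1)$-linear.
\end{proposition}
\begin{proof}
We always have $\im\ell_1\subseteq(\im d_1)^*$. Conversely, let $0\neq y\in\im d_1$. Every preimage of $y$ has order less than $v(y)$, so we can choose a preimage $x$ of maximal order. If $\ell_1(x^*)=0$, then $x^*=\ell_2(u^*)$ for some $u\in F_2$, and $x-d_2u$ is a preimage of larger order. Hence $\ell_1(x^*)\ne0$ and $y^*=\ell_1(x^*)$. Thus $(\im d_1)^*=\im\ell_1$ and $\gr(M)=H_0(T)$.

In each internal degree $T$ is a bounded complex of finite-dimensional vector spaces. The generating series of their Euler characteristics is $\HS_R(t)P^R_M(-t)$, which gives \eqref{eq-defect}.

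If $H_i(T)=0$ for $0<i<c$, then $T_c\to\cdots\to T_0\to\gr(M)\to0$ is exact, so $M$ is $c$-linear. Under the last hypothesis this sequence is the beginning of a minimal resolution. The modules $\ker\ell_c$ and $\im\ell_{c+1}$ are different but agree in degrees at most $c+1$, so $\ker\ell_c$ is not generated in degree $c+1$.
\end{proof}

The defect passes to the first syzygy when the Artin-Rees number of that syzygy is one.

\begin{proposition}\label{P-syzygy}
Let $0\to\Omega\to F_0\to M\to0$ be exact, with $F_0$ free and $\Omega\subseteq\m F_0$. If $M$ is $1$-linear, then
\begin{equation}\label{eq-AR}
\m^{n+1}F_0\cap\Omega=\m^n\Omega\quad\text{for all }n\ge0.
\end{equation}
If \eqref{eq-AR} holds, then $\delta_R(M)=-t\,\delta_R(\Omega)$, and for $p\ge0$ the module $M$ is $(p+1)$-linear if and only if $\Omega$ is $p$-linear.
\end{proposition}
\begin{proof}
If $M$ is $1$-linear, then $\Omega^*$ is generated in degree one, so $\m^{n+1}F_0\cap\Omega\subseteq\m^n\Omega+(\m^{n+2}F_0\cap\Omega)$ for all $n$. Iterating and using Krull's intersection theorem we get \eqref{eq-AR}. In turn, \eqref{eq-AR} yields an exact sequence
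$$0\to\gr(\Omega)(-1)\to\gr(F_0)\to\gr(M)\to0.$$
Together with $P^R_M=\operatorname{rank}F_0+tP^R_\Omega$, this gives the other claims.
\end{proof}

The following construction is the heart of the article.

\begin{theorem}\label{T-modules}
Let $a\ge0$ and $j\ge3$, and let $(A,\m)=\Lambda_{a+2}$. There exists an $A$-module $M_{a,j}$, with minimal resolution $F$, such that:
\begin{enumerate}[(i)]
\item $H_j(\lin F)\cong k(-j-a)$, $H_{j-1}(\lin F)\cong k(-j-a-1)$, and $H_i(\lin F)=0$ for all other $i>0$;
\item $\delta_A(M_{a,j})=(-1)^j\,t^{j+a}(1-t)$;
\item $M_{a,j}$ is $(j-1)$-linear and not $j$-linear;
\item $\m^{a+2}M_{a,j}=0$, and the Matlis dual of $M_{a,j}$ is Koszul.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $A=\Lambda_a\otimes_kB$ with $B=k[u,v]/(u^2,v^2)$. Let $E$ be the minimal resolution of $k$ over $B$, which is linear. Let $U$ be the direct sum of $E$ and of its $B$-dual, the latter placed in homological degrees $-1,-2,\ldots$:
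$$U:\quad\cdots\longrightarrow B^2\longrightarrow B\xrightarrow{\ 0\ }B\longrightarrow B^2\longrightarrow\cdots.$$
Here the zero map is $U_0\to U_{-1}$. Since $B$ is self-injective, the only homology of $U$ is $H_0(U)=k$ and the socle $H_{-1}(U)\cong k(-1)$ of $U_{-1}$. Let $U_\epsilon$ be obtained by replacing the zero map with multiplication by $uv$. This complex is exact; it is the complete resolution of $k$.

Next let $Q$ be the minimal resolution of $k$ over $\Lambda_a$. Let $C$ be the linear complex obtained by dualizing $Q_j\to\cdots\to Q_0$, with $C_i=\Hom_{\Lambda_a}(Q_{j-i},\Lambda_a)$ for $0\le i\le j$. As $\Lambda_a$ is self-injective, $H_i(C)=0$ for $0<i<j$, and $H_j(C)\cong k(-j-a)$ is the socle of $C_j$. (For $a=0$ the complex $C$ is a single copy of $k$, in homological degree $j$.)

Set $T=C\otimes_kU$ and $T_\epsilon=C\otimes_kU_\epsilon$. Since $C$ is bounded, these are minimal complexes of finitely generated free $A$-modules, and $\lin(T_\epsilon)=T$. By the K\"unneth formula $T_\epsilon$ is exact, while $H_i(T)=0$ for $i\notin\{-1,0,j-1,j\}$ and
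$$H_j(T)\cong k(-j-a),\qquad H_{j-1}(T)\cong k(-j-a-1).$$
We define $M_{a,j}=\coker\big((T_\epsilon)_1\to(T_\epsilon)_0\big)$. Its minimal resolution is $(T_\epsilon)_{\ge0}$, which proves (i). Since $j\ge3$ we have $H_1(T)=0$. Therefore (ii) and (iii) follow from Proposition \ref{P-initial}, with $c=j-1$.

The module $M_{a,j}$ embeds in $\m(T_\epsilon)_{-1}$, so it is annihilated by $\m^{a+2}$. Its Matlis dual is $\Hom_A(M_{a,j},A)$, which has the minimal resolution
$$\cdots\longrightarrow\Hom_A((T_\epsilon)_{-2},A)\longrightarrow\Hom_A((T_\epsilon)_{-1},A).$$
For $i>0$, the $i$-th homology of the linear part of this resolution is, up to a shift of degrees, $\Hom_A(H_{-1-i}(T),A)=0$. By Proposition \ref{P-initial} the dual is Koszul.
\end{proof}

For $a=0$ these modules are negative syzygies of $k$, which are known not to be Koszul (see \cite{AIS}). The point of varying $a$ is that the sign of the defect depends only on $j$, while its order is $j+a$.

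\begin{corollary}\label{C-main}
Let $a\ge0$ and $p\ge3$. Over $A=\Lambda_{a+3}$, the module
$$M=M_{a+1,p}\oplus M_{a,p+1}$$
has defect zero, is $(p-1)$-linear and not $p$-linear, is annihilated by the socle of $A$, and has a Koszul Matlis dual.

Consequently, the ring $(R,\m)=A\ltimes M$ satisfies $(F_p)$ and $\m^{a+4}=0$. For $a=0$ it is a non-Koszul Fr\"oberg ring with $\m^4=0$.
\end{corollary}
\begin{proof}
We view $M_{a,p+1}$ as a module over $\Lambda_{a+3}$, which changes neither its defect, nor its linearity, nor its Matlis dual. By Theorem \ref{T-modules},
$$\delta_A(M)=(-1)^pt^{p+a+1}(1-t)+(-1)^{p+1}t^{p+1+a}(1-t)=0,$$
and $M$ has the other stated properties. Now apply Corollary \ref{C-trivial} (i).
\end{proof}

The exponent four cannot be lowered. For $M=k$ the next statement can also be deduced from L\"ofwall's work \cite{Lofwall}, and we include it only to show sharpness.

\begin{proposition}\label{P-cube}
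If $\m^3=0$, then every $R$-module $M$ with $\delta_R(M)=0$ is Koszul.
\end{proposition}
\begin{proof}
With the notation of Proposition \ref{P-syzygy}, the coefficient of $t$ in $\delta_R(M)$ is
$$\dim_k\Omega/(\m^2F_0\cap\Omega)-\dim_k\Omega/\m\Omega.$$
Hence \eqref{eq-AR} holds for $n=1$. It is trivial for $n=0$, and both sides vanish for $n\ge2$. So $\delta_R(\Omega)=0$, and induction on $p$ shows that all modules of defect zero are $p$-linear.
\end{proof}

A standard graded algebra $G$ is Koszul if and only if $\Ext_G(k,k)$ is generated in degree one. One might therefore hope that this condition, added to Fr\"oberg's identity, characterizes Koszul local rings. Recall that the \emph{quadratic dual} $G^!$ is the tensor algebra on $\Hom_k(G_1,k)$ modulo the ideal generated by the image of $\Hom_k(G_2,k)\to\Hom_k(G_1\otimes_kG_1,k)$. By \cite{Lofwall}, $\dim_kG^!_i=\dim_k\Tor^G_i(k,k)_i$ for all $i$.

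\begin{theorem}\label{T-Yoneda}
Let $R$ be the ring of Corollary \ref{C-main}, with $a\ge2$. Then $\Ext_R(k,k)\cong\gr(R)^!$ as graded $k$-algebras.
\end{theorem}
\begin{proof}
Put $G=\gr(R)$. Let $E$ be the minimal resolution of $M$ over $A$, and let $T=\lin(E)$. Passing from $\Lambda_{a+2}$ to $\Lambda_{a+3}$ tensors the resolution of $M_{a,p+1}$ over $k$ with the resolution of $k$ over $\Lambda_1$, and this does not change the homology of the linear part. Since $a\ge2$, Theorem \ref{T-modules} (i) gives
\begin{equation}\label{eq-offdiag}
H_i(T)_n=0\quad\text{for all }i>0\text{ and }n\le i+1.
\end{equation}

We first compare dimensions. Let $T'$ be the kernel of the surjection of complexes $T\to H_0(T)=\gr(M)$. The space $\Tor^A_n(T',k)$ is filtered by subquotients of the spaces $\Tor^A_{n-i}(H_i(T),k)$ with $i>0$. By \eqref{eq-offdiag} it lies in degrees at least $n+2$. The long exact sequence then gives $\Tor_n^A(\gr(M),k)_n\cong T_n\otimes_Ak$. Keeping only the terms $t^iw^i$ in the second formula of Proposition \ref{P-trivial}, and comparing with the first formula, we obtain $\HS_{G^!}(t)=P^R_k(t)$.

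Next we construct a map of algebras. The algebra $\Ext_R(k,k)$ is the cohomology of the tensor algebra on $\Hom_k(\m,k)$, with the differential dual to the multiplication of $\m$. In particular $\Ext^1_R(k,k)=\Hom_k(G_1,k)$. A functional on $G_2$ extends to a functional on $\m$ vanishing on $\m^3$, whose coboundary is, up to sign, the corresponding relation of $G^!$. So there is a homomorphism $G^!\to\Ext_R(k,k)$ which is the identity in degree one.

It remains to show that $\Ext_R(k,k)$ is generated in degree one. By a result of Roos (see \cite[2.3 and Remark 5.1]{Sega}), this holds if, in the minimal resolution of $k$, the linear part of the differential is injective on the space of generators in every positive homological degree. We use the resolution $R\otimes_AX$ of \eqref{eq-X}, where now $F$ resolves $k$ and $E$ resolves $M$. Let $x\in X\otimes_Ak$ have positive degree and be killed by the linear part. As $G_1=A_1\oplus(M\otimes_Ak)$, the element $x$ is killed separately by the linear parts of $\partial_X$ and of $\tau$. We may thus assume that $x$ lies in one of the two summands $F\otimes k$ and $\Sigma E\otimes X\otimes k$.

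In the first case $x=0$, because $F$ is a linear minimal resolution. In the second case write $x=\sum_r x_r$ with $x_r\in\Sigma E_r\otimes X\otimes k$. The condition on $\tau$ gives $x_0=0$. Suppose that $x\ne0$, and let $r\ge1$ be minimal with $x_r\ne0$. The component of the linear part of $\partial_Xx$ with first factor $\Sigma E_{r-1}$ is $\pm(\ell_r\otimes1)(x_r)$, where $\ell_r$ is the differential of $T$. This is nonzero since $H_r(T)_r=0$, a contradiction.
\end{proof}

The rings constructed so far are not reduced. In the next section we obtain domains, but our construction leaves the following case open.

\begin{question}
Is there a normal local domain which is Fr\"oberg and not Koszul?
\end{question}

\section{Applications and examples}\label{S-appl}

We begin with two small counterexamples. Their tangent cones are not even quadratic, and their verification uses only Section \ref{S-prelim}.

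\begin{example}\label{E-small}
Let $R=k[x,y,u,v,w,e,f]/I$, where
\begin{align*}
I={}&(x^2,xy,xu,xv,y^2,u^2,v^2)+(w,e,f)^2\\
&+(xe,xf,ye,yf,\ ue+vf,\ wx-wuv).
\end{align*}
Let $A=k[x,y,u,v]/(x^2,xy,xu,xv,y^2,u^2,v^2)\cong\Lambda_3\ltimes k$, so that $\HS_A=1+4t+3t^2+t^3$, and let $B=A/(x,y)$. Then $R=A\ltimes(M_1\oplus M_2)$ with
$$M_1=(Be\oplus Bf)/B(ue+vf),\qquad M_2=A/(x-uv).$$
The ring $A$ is obtained from each of $B$ and $k[y]/(y^2)$ by successive trivial extensions by Koszul modules, so Corollary \ref{C-trivial} (ii) applies to modules over these two rings.

The resolution of $M_1$ over $B$ begins with $B\xrightarrow{uv}B\to B^2$ and continues as the resolution of $k$. Hence $P^B_{M_1}=2+t+t^2/(1-t)^2$ and $\HS_{M_1}=2+3t$, which gives $\delta_A(M_1)=t^2-t^3$.

The ideal $(x-uv)$ is a perturbation of $(x)$, and it has $k$-basis $x-uv,\ yuv$. It is isomorphic to $A/(x,u,v)=k[y]/(y^2)$, a Koszul module with Hilbert series $1+t$. Moreover $\gr(M_2)=A/(x,yuv)$. Therefore
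$$\delta_A(M_2)=\HS_A-t(1+t)-(1+3t+3t^2)=t^3-t^2.$$
By Corollary \ref{C-trivial} (i) the ring $R$ is Fr\"oberg, with
$$\HS_R=1+7t+9t^2+4t^3,\qquad P^R_k=\frac1{1-7t+9t^2-4t^3}.$$
It is not Koszul, since $M_2$ is not $1$-linear. The Koszul algebra $A\ltimes B^3$ has the same Hilbert series, and hence the same Poincar\'e series. So no condition on these two series characterizes Koszul local rings.
\end{example}

The next example shows that the Cohen-Macaulay hypothesis in Myers' result on Golod rings cannot be omitted.

\begin{example}\label{E-Golod}
Let $Q=k[[x,y]]$ and $R=Q\ltimes M$, where $M=M_1\oplus M_2$ and
$$M_1=\coker\begin{pmatrix}x&y&0\\0&x&y\end{pmatrix},\qquad M_2=\coker\begin{pmatrix}x&y\\0&x^2\end{pmatrix}.$$
We have $P^Q_{M_1}=2+3t+t^2$, $\HS_{M_1}=2+t$ and $P^Q_{M_2}=2+2t$. The initial module of the relations of $M_2$ contains $(x,0)$, $(y,0)$ and $(0,x^3)$. These generate it: the second component of a relation $(\alpha x+\beta y,\beta x^2)$ contributes to the initial form only if $x$ divides $\beta^*$, since otherwise the first component has order at most $v(\beta)+1$. Thus $\gr(M_2)=k\oplus k[x,y]/(x^3)$, and
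$$\delta_Q(M_1)=\frac{t^2}{1-t}=-\delta_Q(M_2).$$
Hence $R$ is Fr\"oberg and not Koszul.

Write $R$ as a quotient of $S=Q[[e_1,\ldots,e_4]]$, where the $e_i$ map to the generators of $M$. For $i\ge1$, the connecting map $\Tor_i^S(Q,k)\to\Tor_{i-1}^S(M,k)$ of $0\to M\to R\to Q\to0$ is injective, because its composition with the map induced by $M\to k^4$ is given by the comultiplication $\bigwedge^ik^4\to\bigwedge^{i-1}k^4\otimes k^4$. It follows that
$$P^S_R=1+(1+t)^4P^Q_M-\frac{(1+t)^4-1}{t}.$$
By Proposition \ref{P-trivial}, $P^R_k=(1+t)^6/\big(1-t(P^S_R-1)\big)$, that is, $R$ is Golod.
\end{example}

We now turn to Gorenstein rings. The trivial extension of a Cohen-Macaulay local ring by its canonical module is Gorenstein \cite[Theorem 3.3.6]{BH}; this was used in \cite{MSS} to produce non-Koszul quadratic Gorenstein algebras. Let $A$ be a Gorenstein local ring, write $(-)^\vee=\Hom_A(-,A)$, and let $N$ be a maximal Cohen-Macaulay $A$-module. Then $R=A\ltimes(A\oplus N)$ is Cohen-Macaulay with canonical module $R^\vee$, so the ring
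$$\Gamma(A,N)=R\ltimes R^\vee$$
is Gorenstein.

\begin{proposition}\label{P-Gamma}
If $N$ has no nonzero free summand, then $\Gamma(A,N)$ has the same tangent cone and the same Poincar\'e series as $\big(A[a,b]/(a^2,b^2)\big)\ltimes(N\oplus N^\vee)$, where $a$ and $b$ annihilate $N\oplus N^\vee$.

In particular, $\Gamma(A,N)$ satisfies $(F_p)$ if in addition $A$ and $N^\vee$ are Koszul, $\delta_A(N)=0$, and $N$ is $(p-1)$-linear and not $p$-linear.
\end{proposition}
\begin{proof}
Write $R=A\oplus Aa\oplus N$ and $R^\vee=A\sigma\oplus Ab\oplus N^\vee$, where $\sigma$ and $b$ are dual to $1$ and $a$. Let $W=Aa\oplus Ab\oplus N\oplus N^\vee$. In $\Gamma=\Gamma(A,N)=A\oplus W\oplus A\sigma$, the only nonzero products among the summands other than $A$ are given by $ab=\sigma$ and $x\varphi=\varphi(x)\sigma$, for $x\in N$ and $\varphi\in N^\vee$. For $n\ge2$ the $n$-th power of the maximal ideal of $\Gamma$ is therefore $\m^n\oplus\m^{n-1}W\oplus\m^{n-2}\sigma$, where $\m$ is the maximal ideal of $A$. As $N$ has no free summand, $\varphi(x)\in\m$, so the products $x\varphi$ vanish in $\gr(\Gamma)$. This identifies the tangent cone.

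Let $D=A\ltimes Aa$, so that $R=D\ltimes N$ and $Rb=Ab\oplus A\sigma\cong D$. By Proposition \ref{P-trivial},
$$P^R_A=\frac1{1-t-tP^A_N},\qquad P^R_D=\frac1{1-tP^A_N/(1-t)}=(1-t)P^R_A.$$
Thus $P^R_A=P^R_{Rb}+tP^R_{A\sigma}$. The long exact sequence of $0\to A\sigma\to Rb\to A\to0$ now shows that $\Tor^R(A\sigma,k)\to\Tor^R(Rb,k)$ is zero. The sequence $0\to Rb\to R^\vee\to N^\vee\to0$ contains the sequence of $R$-modules $0\to A\sigma\to A\sigma\oplus N^\vee\to N^\vee\to0$, so its connecting maps factor through this zero map. Hence
$$P^R_{R^\vee}=P^R_D+P^R_{N^\vee}=\frac{1-t+P^A_{N^\vee}}{1-t-tP^A_N},$$
and consequently
$$P^\Gamma_k=\frac{P^R_k}{1-tP^R_{R^\vee}}=\frac{P^A_k}{(1-t)^2-tP^A_N-tP^A_{N^\vee}}.$$
By Proposition \ref{P-trivial}, this is also the Poincar\'e series of the trivial extension in the statement. The last assertion follows from Corollary \ref{C-trivial}.
\end{proof}

To obtain domains we perturb a principal ideal beyond its Artin-Rees number. The invariance of the tangent cone below is a special case of known results (see \cite{MQS} and \cite[Proposition 3.2]{Duarte}), and has a short direct proof.

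\begin{proposition}\label{P-perturb}
Let $(S,\n)$ be a local ring and $s\in\n\smallsetminus\n^2$ a nonzerodivisor. There exists $c\ge1$ such that, for all $\epsilon\in\n^{c+1}$, the rings $S/(s)$ and $S/(s-\epsilon)$ have the same tangent cone and the same Poincar\'e series, and one is Gorenstein if and only if the other is.
\end{proposition}
\begin{proof}
By the Artin-Rees lemma there is $c\ge1$ with $\n^{n+c}\cap(s)\subseteq s\n^n$ for all $n\ge0$. As $s$ is a nonzerodivisor, $v(xs)\le v(x)+c$ for all $x\ne0$. Hence $x(s-\epsilon)$ is nonzero and has the same initial form as $xs$. So $(s-\epsilon)$ and $(s)$ have the same initial ideal, and $s-\epsilon$ is a nonzerodivisor outside $\n^2$. By Proposition \ref{P-regular}, both quotients have Poincar\'e series $P^S_k/(1+t)$. Each is Gorenstein if and only if $S$ is.
\end{proof}

When $L$ is an ideal, the following family is close to the quotients of Rees algebras studied in \cite{BDS}.

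\begin{proposition}\label{P-family}
Let $(A,\m)$ be a complete local domain of dimension one and let $L$ be a torsion-free $A$-module. There is a local $A[[s]]$-algebra $\mathcal R$, isomorphic to $(A\oplus L)[[s]]$ as a module, such that $s$ is not in the square of its maximal ideal, $\mathcal R/(s)\cong A\ltimes L$, and $\mathcal R/(s-\epsilon)$ is a domain for every $0\ne\epsilon\in\m$.
\end{proposition}
\begin{proof}
Let $K$ be the fraction field of $A$ and $r$ the rank of $L$. The field $K$ has a discrete valuation, so by Eisenstein's criterion it has an extension $K'$ of degree $r+1$. Embed $L$ in a $K$-linear complement of $K$ in $K'$. After multiplying the embedding by a nonzero element of $A$, we may assume that $A\oplus L$ is a subring of $K'$. Let
$$\mathcal R=A[[s]]\oplus sL[[s]]\subseteq(A\oplus L)[[s]].$$
The product of two elements of $sL[[s]]$ lies in $s^2A[[s]]\oplus s^2L[[s]]$. Therefore $\mathcal R/(s)\cong A\ltimes L$, and the finite $A[[s]]$-algebra $\mathcal R$ is local. For the same reason, the square of its maximal ideal has first component in $(\m,s)^2$, so it does not contain $s$. Finally, evaluation at $s=\epsilon$ identifies $\mathcal R/(s-\epsilon)$ with the subring $A\oplus\epsilon L$ of $K'$.
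\end{proof}

\begin{theorem}\label{T-Gorenstein}
For every field $k$, every $p\ge3$ and every $d\ge0$ there is a complete Gorenstein local $k$-algebra of dimension $d$, with residue field $k$, which satisfies $(F_p)$ and is a domain if $d>0$.
\end{theorem}
\begin{proof}
Let $M$ be the $\Lambda_3$-module of Corollary \ref{C-main} for $a=0$, and let $M'$ be its Matlis dual. Both are annihilated by the socle of $\Lambda_3$, so neither has a free summand. For $d=0$, Proposition \ref{P-Gamma} shows that $\Gamma(\Lambda_3,M)$ is as required. By Proposition \ref{P-regular}, adjoining a power series variable preserves $(F_p)$. So it remains to treat $d=1$.

Let
$$(A,\m)=k[[z,y_1,y_2,y_3]]/(y_1^2-zy_2,\ y_2^2-zy_3,\ y_3^2-z^3).$$
The initial forms of the three equations, together with $z$, form a regular sequence. Hence $A$ is a one-dimensional complete intersection, $z^*$ is a nonzerodivisor of $\gr(A)$, and $A/(z)=\Lambda_3$. The squarefree monomials in $y_1,y_2,y_3$ are a basis of $A$ over $k[[z]]$. The map $A\to k[[\xi]]$ sending $z,y_1,y_2,y_3$ to $\xi^8,\xi^9,\xi^{10},\xi^{12}$ takes them to powers of $\xi$ with distinct exponents modulo $8$. It is therefore injective, and $A$ is a domain. By Proposition \ref{P-regular}, $A$ and the $A$-module $M'$ are Koszul, $\delta_A(M)=0$, and $M$ is $(p-1)$-linear and not $p$-linear over $A$.

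\vspace{0.2cm}
\emph{Claim:} Let $Y$ be $M$ or $M'$, and let $\Omega$ be the kernel of a minimal $A$-free cover $F_0\to Y$. Then every homomorphism $\varphi:\Omega\to A$ has image in $\m$.

Indeed, since $zF_0\subseteq\Omega$, we can define $\psi:F_0\to A$ by $\psi(x)=\varphi(zx)$, and $\psi|_\Omega=z\varphi$. If $\varphi$ is surjective, then $z\in\psi(\Omega)\subseteq\m\psi(F_0)$. As $z\notin\m^2$, the map $\psi$ is surjective. It induces a surjection $Y\to\Lambda_3$, which splits. This contradiction proves the claim.

\vspace{0.2cm}
We now replace $M$ with a maximal Cohen-Macaulay module. Let $W$ be the kernel of a minimal cover $A^b\to M'$, and set $N=W^\vee$. Then $N^\vee\cong W$ is Koszul by Proposition \ref{P-syzygy}. By the claim $W$ has no free summand, so neither does $N$. Since $\Ext^1_A(M',A)\cong M$, dualizing gives an exact sequence
$$0\to A^b\to N\to M\to0.$$
Let $F_0\to M$ be a minimal cover with kernel $\Omega$. It lifts to a surjection $F_0\oplus A^b\to N$, whose kernel $\Omega'$ is the graph of a homomorphism $\Omega\to A^b$. By the claim, $\Omega'\subseteq\m(F_0\oplus A^b)$. As $M$ is $1$-linear, the isomorphism $\Omega'\to\Omega$ maps $\m^{n+1}(F_0\oplus A^b)\cap\Omega'$ into $\m^{n+1}F_0\cap\Omega=\m^n\Omega$. Thus \eqref{eq-AR} holds for both $\Omega$ and $\Omega'$. Proposition \ref{P-syzygy} gives
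$$\delta_A(N)=-t\,\delta_A(\Omega)=\delta_A(M)=0,$$
and shows that $N$ is $(p-1)$-linear and not $p$-linear. By Proposition \ref{P-Gamma}, the one-dimensional Gorenstein ring $\Gamma(A,N)$ satisfies $(F_p)$.

We finish by perturbing twice. Let $\mathcal R$ be given by Proposition \ref{P-family} for $L=A\oplus N$, and set
$$S=\mathcal R\ltimes\Hom_{A[[s]]}(\mathcal R,A[[s]]),\qquad R_\epsilon=\mathcal R/(s-\epsilon)\quad\text{for }\epsilon\in\m.$$
The element $s$ is a nonzerodivisor of $S$ outside the square of its maximal ideal. Since the $A[[s]]$-module $\mathcal R$ is extended from $A$, we have $S/(s-\epsilon)\cong R_\epsilon\ltimes R_\epsilon^\vee$. In particular $S/(s)\cong\Gamma(A,N)$. Choose $\epsilon\ne0$ in a large power of $\m$. Then $R_\epsilon$ is a complete local domain of dimension one, and by Proposition \ref{P-perturb} the ring $R_\epsilon\ltimes R_\epsilon^\vee$ is Gorenstein and satisfies $(F_p)$.

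The module $R_\epsilon^\vee$ is torsion-free over $A$, hence also over the finite extension domain $R_\epsilon$. Applying Proposition \ref{P-family} to $R_\epsilon$ and $R_\epsilon^\vee$, and then Proposition \ref{P-perturb}, we obtain a one-dimensional complete Gorenstein domain satisfying $(F_p)$.
\end{proof}

\end{document}
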